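\documentclass[11pt]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath, amsthm}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\grad}{\nabla}

\title[A conformal proof for the annulus and the half-helicoid]{A conformal proof that an annulus and a half-helicoid maximize Laplace eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ariturk proved that a flat annulus is the unique maximizer of each Dirichlet eigenvalue among surfaces of revolution with given boundary radii, and that a half-helicoid plays the same role among screw surfaces in $\R^2 \times \S^1$.
We give a short proof of both theorems.
An explicit conformal map takes part of any competing surface onto the maximizer without increasing lengths.
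Pulling back by this map preserves the Dirichlet energy and does not decrease the $L^2$ norm, so it compares all of the eigenvalues at once.
\end{abstract}

\maketitle

\section{Introduction}

Fix radii $R_1 > R_2 > 0$, and let
\[
	A = \Big\{ x \in \R^2 : R_2 \le |x| \le R_1 \Big\}.
\]
Let $\Sigma$ be a smooth immersed surface of revolution in $\R^3$ which is compact, connected, and bounded by two circles of radii $R_1$ and $R_2$.
For a compact surface $M$ with boundary, we list the Dirichlet eigenvalues of the Laplace-Beltrami operator, with multiplicity, as
\[
	0 < \lambda_1(M) \le \lambda_2(M) \le \lambda_3(M) \le \ldots
\]

\begin{Theorem}[Ariturk \cite{A}]
\label{annulus}
Either $\Sigma$ is isometric to $A$, or
\[
	\lambda_j(\Sigma) < \lambda_j(A)
\]
for all positive integers $j$.
\end{Theorem}

The proof in \cite{A} separates variables and reduces each of the resulting Sturm-Liouville problems to its lowest eigenvalue.
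It then deforms the meridian to a segment in finitely many stages, which are controlled by Riccati equations.
The purpose of this note is to replace these steps by one change of variable.

Let $t$ be arc length along a meridian, measured from the larger circle, and let $F(t)$ be the distance to the axis.
Put
\begin{equation}
\label{explicit}
	\rho(t) = R_1 \exp \bigg( - \int_0^t \frac{d\tau}{F(\tau)} \bigg).
\end{equation}
The map $(t,\theta) \mapsto \rho(t) e^{i\theta}$ from $\Sigma$ to the plane is conformal, and it multiplies lengths by $\rho/F$.
Since $F' \ge -1$, we have $\rho \le F$.
So the image covers $A$, and the map does not increase lengths.
Pulling back the eigenfunctions of $A$ therefore gives test functions on $\Sigma$ whose Rayleigh quotients are no larger.

The same idea proves the second theorem of \cite{A}.
Regard $\R^2 \times \S^1$ as the subset $\C \times \S^1$ of $\C^2$.
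Multiplication by unit complex numbers is called the screw action.
Given $R_1' > R_2' \ge 0$, let
\[
	H = \Big\{ (r e^{i\theta}, e^{i\theta}) : R_2' \le r \le R_1', \ \theta \in \R \Big\}.
\]
Let $S$ be a smooth immersed screw-invariant surface in $\R^2 \times \S^1$ which is compact and connected, and whose boundary is isometric to that of $H$.

\begin{Theorem}[Ariturk \cite{A}]
\label{helicoid}
Either $S$ is isometric to $H$, or
\[
	\lambda_j(S) < \lambda_j(H)
\]
for all positive integers $j$.
\end{Theorem}

The second section writes down the metrics on these surfaces and states a lemma that contains both theorems.
The third section proves the lemma.
Beyond calculus, the proof needs only the variational description of eigenvalues and uniqueness for linear ordinary differential equations.

The closest earlier work is Ariturk's.
The theorems, and the idea of deducing both from one statement about a monotone function $V$, are taken from \cite{A}.
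Ariturk had previously treated surfaces of revolution with one boundary circle \cite{Adisc}, and later extended the non-strict form of Theorem \ref{annulus} to Lipschitz meridians by approximation \cite[Lemma 3.1]{Acat}.
The argument here also recovers those two results.

Transplanting test functions by a conformal map is a classical method, developed by P\'olya and Schiffer \cite{PS}.
Langford and Laugesen \cite{LL} and Harman \cite{Ha} used conformal maps and monotonicity of the resulting weights to compare eigenvalues of geodesic discs in the sphere and the hyperbolic plane.
For the Steklov problem, Fraser and Schoen \cite{FS} studied rotationally symmetric annuli in conformal coordinates.
Colbois, Girouard, and Gittins \cite{CGG} showed that a surface of revolution with connected boundary has the Steklov spectrum of a disc, and they used the bound $|F'| \le 1$ to compare hypersurfaces of revolution with a ball.
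Our contribution is the observation that this bound makes the conformal map a contraction, and that Theorems \ref{annulus} and \ref{helicoid} follow from this alone.

\section{Reformulation}

As in \cite[Section 2]{A}, each surface is the cylinder swept out by a curve during one full turn of the circle action.
In the first two subsections we compute the induced metrics.
In the third we state the lemma which covers both.

\subsection{Reformulation of Theorem 1.1}

Parametrize $\Sigma$ by
\[
	(t,\theta) \mapsto \big( F(t) \cos\theta, F(t) \sin\theta, G(t) \big), \qquad 0 \le t \le L,
\]
where $F>0$ and $(F')^2+(G')^2=1$, with $F(0)=R_1$ and $F(L)=R_2$.
Then $|F'| \le 1$.
The metrics on $\Sigma$ and $A$ are
\[
	dt^2 + F(t)^2 \,d\theta^2 \qquad \text{and} \qquad dr^2 + r^2 \,d\theta^2, \quad R_2 \le r \le R_1.
\]

\subsection{Reformulation of Theorem 1.2}

Parametrize $S$ by $(t,\theta) \mapsto e^{i\theta} \gamma(t)$, where $\gamma=(z,\zeta)$ is a curve in $\C \times \S^1$.
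We can make $\gamma$ orthogonal to the orbits by replacing it with $e^{i\psi}\gamma$, where $\psi' = -\langle \gamma', i\gamma \rangle / |\gamma|^2$.
Then we reparametrize it by arc length $t \in [0,L]$.
The function $F=|z|$ is Lipschitz with $|F'| \le 1$, because $|z'| \le |\gamma'| = 1$.
Since $|\gamma|^2 = 1+F^2$, the metrics on $S$ and $H$ are
\[
	dt^2 + \big( 1+F(t)^2 \big) \,d\theta^2 \qquad \text{and} \qquad dr^2 + (1+r^2) \,d\theta^2, \quad R_2' \le r \le R_1'.
\]
The boundary circles of $S$ have the same lengths as those of $H$.
Hence, after reversing $\gamma$ if necessary, $F(0)=R_1'$ and $F(L)=R_2'$.

\subsection{General Statement}

Let $I$ be an interval, and let $V:I \to (0,\infty)$ be continuous and non-decreasing.
Let $r_1>r_2$ be points of $I$, and let $F:[0,L] \to I$ be a Lipschitz function with
\[
	F(0)=r_1, \qquad F(L)=r_2, \qquad |F'| \le 1 \text{ almost everywhere.}
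\]
Write $v = V \circ F$, and consider the two surfaces
\begin{align*}
	M &= [0,L] \times \S^1 && \text{with metric } dt^2 + v(t)^2 \,d\theta^2, \\
	M_0 &= [r_2,r_1] \times \S^1 && \text{with metric } dr^2 + V(r)^2 \,d\theta^2.
\end{align*}
The conditions on $F$ give $L \ge r_1-r_2$.
If $L=r_1-r_2$, they force $F(t)=r_1-t$, and then $M$ is isometric to $M_0$.

\begin{Lemma}
\label{general}
If $L>r_1-r_2$, then $\lambda_j(M) < \lambda_j(M_0)$ for all positive integers $j$.
\end{Lemma}

Theorem \ref{annulus} is the case $V(r)=r$ on $I=(0,\infty)$.
Theorem \ref{helicoid} is the case $V(r)=\sqrt{1+r^2}$ on $I=[0,\infty)$.

The eigenvalues are those of the Rayleigh quotient
\[
	Q_M(f) = \frac{\int_M |\grad f|^2}{\int_M f^2}
\]
on $H_0^1(M)$, and likewise for $M_0$.
We use two standard facts, both obtained by expanding $f$ in an orthonormal basis of eigenfunctions.
If $f \neq 0$ lies in the span of the first $j$ eigenfunctions, then its quotient is at most $\lambda_j$.
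If $f \neq 0$ is orthogonal in $L^2$ to the first $j-1$ eigenfunctions, then its quotient is at least $\lambda_j$, and equality makes $f$ an eigenfunction with eigenvalue $\lambda_j$.

\section{Proof of the General Statement}

Throughout the proof we assume that $L>r_1-r_2$.
We first construct the analogue of \eqref{explicit}.

\begin{Lemma}
\label{map}
There are a number $T$ in $(0,L)$ and a decreasing $C^1$ diffeomorphism $\rho:[0,T] \to [r_2,r_1]$ such that
\[
	\rho' = - \frac{V(\rho)}{v} \qquad \text{and} \qquad V(\rho) \le v.
\]
\end{Lemma}

\begin{proof}
For $t$ in $[0,L]$ and $r$ in $I$, define
\[
	s(t) = \int_0^t \frac{d\tau}{v(\tau)} \qquad \text{and} \qquad h(r) = \int_r^{r_1} \frac{dx}{V(x)}.
\]
These functions are $C^1$, with $s'>0$ and $h'<0$.
Since $h(F(0))=0$, the chain rule gives
\begin{equation}
\label{key}
	s(t) - h(F(t)) = \int_0^t \frac{1+F'(\tau)}{v(\tau)} \,d\tau \ge 0.
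\end{equation}
At $t=L$ this inequality is strict, because $\int_0^L (1+F') = L-(r_1-r_2)$ is positive.
Thus $s(L) > h(r_2) > 0$, and there is a $T$ in $(0,L)$ with $s(T)=h(r_2)$.

Define $\rho = h^{-1} \circ s$ on $[0,T]$.
It is a $C^1$ diffeomorphism onto $[r_2,r_1]$, and differentiating $h(\rho)=s$ gives the formula for $\rho'$.
By \eqref{key}, we have $h(\rho) \ge h(F)$, so $\rho \le F$.
Therefore $V(\rho) \le V(F) = v$.
\end{proof}

For $u$ in $H_0^1(M_0)$, define
\[
	\tilde u(t,\theta) =
	\begin{cases}
		u(\rho(t),\theta) & t \in [0,T], \\
		0 & t \in (T,L].
	\end{cases}
\]
Then $u \mapsto \tilde u$ is an injective linear map from $H_0^1(M_0)$ into $H_0^1(M)$.

\begin{Lemma}
\label{transplant}
Every non-zero $u$ in $H_0^1(M_0)$ satisfies $Q_M(\tilde u) \le Q_{M_0}(u)$.
\end{Lemma}

\begin{proof}
Substitute $r=\rho(t)$.
By Lemma \ref{map}, we have $v \tilde u_t = -V u_r$ and $dt/v = -dr/V$, where $V=V(r)$.
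Hence
\[
\begin{split}
	\int_M |\grad \tilde u|^2
	&= \int_0^{2\pi} \!\! \int_0^T \big( v^2 \tilde u_t^2 + \tilde u_\theta^2 \big) \frac{dt}{v} \,d\theta \\
	&= \int_0^{2\pi} \!\! \int_{r_2}^{r_1} \big( V^2 u_r^2 + u_\theta^2 \big) \frac{dr}{V} \,d\theta
	= \int_{M_0} |\grad u|^2.
\end{split}
\]
Since $v \ge V(\rho)$, the same substitution gives
\[
	\int_M \tilde u^2
	= \int_0^{2\pi} \!\! \int_0^T \tilde u^2 v^2 \frac{dt}{v} \,d\theta
	\ge \int_0^{2\pi} \!\! \int_{r_2}^{r_1} u^2 V^2 \frac{dr}{V} \,d\theta
	= \int_{M_0} u^2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{general}]
The span of the first $j$ eigenfunctions of $M_0$ has dimension $j$.
So it contains a function $u \neq 0$ such that $\tilde u$ is orthogonal to the first $j-1$ eigenfunctions of $M$.
By Lemma \ref{transplant},
\[
	\lambda_j(M) \le Q_M(\tilde u) \le Q_{M_0}(u) \le \lambda_j(M_0).
\]

Suppose that $\lambda_j(M)=\lambda_j(M_0)$.
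Then $\tilde u$ is an eigenfunction of $M$, and it vanishes for $T<t<L$.
For each integer $k$, its Fourier coefficient $w(t) = \int_0^{2\pi} \tilde u(t,\theta) e^{-ik\theta} \,d\theta$ is a weak solution on $(0,L)$ of
\begin{equation}
\label{ode}
	-(v w')' + \frac{k^2}{v} w = \lambda v w
\end{equation}
with $\lambda=\lambda_j(M)$.
The pair $(w,vw')$ therefore solves a first order linear system with continuous coefficients.
It is zero on $(T,L)$, so it is zero everywhere.
Thus $\tilde u=0$, which is a contradiction.
\end{proof}

This proves Theorems \ref{annulus} and \ref{helicoid}.
We close with two remarks on the other results mentioned in the introduction.

First, the comparison holds for each angular frequency separately.
Fix a real number $k \ge 0$.
Let $\lambda_{k,n}(M)$ be the $n$-th Dirichlet eigenvalue of \eqref{ode} on $[0,L]$, and define $\lambda_{k,n}(M_0)$ in the same way, using $V$ on $[r_2,r_1]$.
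The computation in Lemma \ref{transplant} applies to functions of one variable, with $u_\theta^2$ replaced by $k^2u^2$.
The last proof then applies with $w = \tilde u$.
Hence $\lambda_{k,n}(M)<\lambda_{k,n}(M_0)$ for all $n$ whenever $L>r_1-r_2$.
This contains the general statement \cite[Lemma 2.3]{A}, and it covers Lipschitz meridians directly.

Second, suppose that a smooth compact connected surface of revolution $\Sigma$ is bounded by a single circle of radius $R_1$, so that $F>0$ on $[0,L)$ and $F(L)=0$.
Let $D$ be the flat disc of radius $R_1$, and assume $\Sigma$ is not isometric to $D$.
The function $\rho$ in \eqref{explicit} satisfies
\[
	\log \frac{F(t)}{\rho(t)} = \int_0^t \frac{1+F'}{F} \,d\tau.
\]
So $\rho \le F$ on $[0,L)$, and $\rho<F$ near $L$.
In particular $\rho(t) \to 0$ as $t \to L$, and $(t,\theta) \mapsto \rho(t) e^{i\theta}$ extends to a Lipschitz map from $\Sigma$ onto $D$.
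A non-zero finite combination of eigenfunctions of $D$ is real analytic, so it is not identically zero near the center.
By the computation in Lemma \ref{transplant}, its pullback has the same energy and a strictly larger $L^2$ norm.
Therefore $\lambda_j(\Sigma)<\lambda_j(D)$ for all $j$, which is the theorem of \cite{Adisc}.

\end{document}
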